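\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ber}{\mathrm{Ber}}

\title{A $2.15^n$ bound for the sandglass conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sandglass conjecture asserts that every recovering pair $(\cA,\cB)$ of families of subsets of an $n$-element set satisfies $|\cA||\cB|\le2^n$. We prove that $|\cA||\cB|\le2.15^n$, improving Costa's bound $2.23949^n$. The proof couples a uniform member of $\cA$ with a uniform member of $\cB$ by exposing their coordinates in opposite orders. The order is chosen using a second, auxiliary pair of members. The argument is self-contained, and its numerical steps can be checked with a pocket calculator.
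\end{abstract}
\maketitle

\section{Introduction}

A pair $(\cA,\cB)$ of nonempty families of subsets of $[n]=\{1,\dots,n\}$ is \emph{recovering} if, for all $A,A'\in\cA$ and $B,B'\in\cB$,
\begin{equation}\label{eq:rec}
 A\setminus B=A'\setminus B'\ \Longrightarrow\ A=A',\qquad
 B\setminus A=B'\setminus A'\ \Longrightarrow\ B=B'.
\end{equation}
Simonyi's sandglass conjecture, published by Ahlswede and Simonyi \cite{AS}, states that $|\cA||\cB|\le2^n$. The power sets of two complementary parts of $[n]$ attain this value.

The following bounds of the form $|\cA||\cB|\le c^n$ were known.
\begin{center}
\begin{tabular}{@{}ll@{}}\toprule
Source & $c$\\\midrule
Holzman and K\"orner \cite{HK} & $2.3264$\\
Solt\'esz \cite{Sol} & $2.284$\\
Janzer \cite{Jan} & $2.2682$\\
Nair and Yazdanpanah \cite{NY} & $2.2663$\\
Mond, Souza and Versteegen \cite{MSV} & $2.2543$\\
Fang and Huang \cite{FH}, combined with \cite{MSV} & $2.2499$\\
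Costa \cite{Costa} & $2.23949$\\\bottomrule
\end{tabular}
\end{center}
To our knowledge, Costa's computer-assisted bound is the best previous one. He also showed that convex combinations of his inequalities cannot reach $2.2394$ \cite[Remark~4.4]{Costa}. Our result is the following.

\begin{theorem}\label{thm:main}
Every recovering pair $(\cA,\cB)$ on $[n]$ satisfies
\[
 |\cA||\cB|\le e^{0.7652\,n}\le 2.15^n .
\]
\end{theorem}

This closes more than a third of the gap between $2.23949$ and the conjectured value $2$. The conjecture itself remains open. Recovering pairs are equivalent to zero-error codes for the AND--OR interference channel \cite{NY}, so the upper bound on the zero-error sum capacity of that channel drops from about $1.163$ bits to $1.104$ bits.

\subsection*{The method and its sources}
Let $X$ be uniform on $\cA$ and $Y$ uniform on $\cB$, and put $Z=X\setminus Y$ and $W=Y\setminus X$. By \eqref{eq:rec}, $Z$ determines $X$ and $W$ determines $Y$. Hence, with $H$ denoting Shannon entropy,
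\begin{equation}\label{eq:basic}
 H(X)=H(Z)-H(Z\mid X),\qquad H(Y)=H(W)-H(W\mid Y).
\end{equation}
Costa uses these identities for independent $X$ and $Y$. They hold for \emph{every} coupling of $X$ and $Y$, and we choose one that makes $Z$ and $W$ sparse on a large set of coordinates. The idea of using a dependent coupling comes from Fang and Huang \cite{FH}. They obtained one by Sinkhorn scaling to solve the related problem for cancellative pairs, and proposed extending their technique to recovering pairs.

We use a different coupling, in which $X$ is exposed from left to right and $Y$ from right to left. At each coordinate, the conditional probabilities of the two bits are then independent random variables. This opposite-order coupling appears in work of Yu on exact common information \cite[Lemma~1 and Remark~2]{Yu}. It is a discrete relative of the time reversal used by Courtade, Fathi and Mikulincer \cite{CFM} and by Lehec \cite{Leh}. We prove the properties we need in Section~\ref{sec:coupling}.

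For an arbitrary order, the coupling may gain little, since one of the two bits could be nearly determined at most coordinates. We therefore choose the order using auxiliary sets $A_0\in\cA$ and $B_0\in\cB$. The set $X$ is determined by its coordinates outside $B_0$, and $Y$ by its coordinates outside $A_0$. This observation also underlies the bound of Holzman and K\"orner \cite{HK}. If $|\cA||\cB|$ is large, it forces both bits to be quite unpredictable outside $A_0\cup B_0$, so that they can be strongly correlated there.

Section~\ref{sec:one} specifies how two bits are coupled. Section~\ref{sec:reduction} averages over $A_0$ and $B_0$ and bounds $\ln(|\cA||\cB|)$ by means of a polynomial in two variables. Section~\ref{sec:poly} bounds that polynomial.

\subsection*{Notation}
All logarithms are natural, including those in entropies. Sets are identified with their indicator vectors. We write $h(x)=-x\ln x-(1-x)\ln(1-x)$, with $h(0)=h(1)=0$, and we put $\Ber_x(1)=x$ and $\Ber_x(0)=1-x$. Terminating decimals denote exact rational numbers.

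\section{The opposite-order coupling}\label{sec:coupling}

Call $(x,y,t)\in[0,1]^3$ \emph{admissible} if
\[
 \max\{0,x+y-1\}\le t\le\min\{x,y\}.
\]
Fix a function $t(x,y)$ on $[0,1]^2$ such that $(x,y,t(x,y))$ is always admissible. Let $\pi_{x,y}$ be the distribution of two bits that have means $x$ and $y$ and are both equal to $1$ with probability $t(x,y)$.

Let $\mu$ and $\nu$ be probability distributions on $\{0,1\}^m$. For $u,v\in\{0,1\}^m$ write $u_{<i}=(u_1,\dots,u_{i-1})$ and $v_{>i}=(v_{i+1},\dots,v_m)$, and define $u_{\le i}$ and $v_{\ge i}$ similarly. Let $x_i(u)$ be the conditional probability under $\mu$ that coordinate $i$ is $1$, given that the earlier coordinates equal $u_{<i}$. Let $y_i(v)$ be the conditional probability under $\nu$ that coordinate $i$ is $1$, given that the later coordinates equal $v_{>i}$. If a conditioning event has probability zero, take the value to be $0$. Then
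\[
 \mu(u)=\prod_{i=1}^m\Ber_{x_i(u)}(u_i),\qquad
 \nu(v)=\prod_{i=1}^m\Ber_{y_i(v)}(v_i).
\]

\begin{lemma}\label{lem:coupling}
The formula
\begin{equation}\label{eq:coupling}
 \Prob(X=u,\,Y=v)=\prod_{i=1}^m\pi_{x_i(u),y_i(v)}(u_i,v_i)
\end{equation}
defines a coupling with $X\sim\mu$ and $Y\sim\nu$. Write $x_i=x_i(X)$, $y_i=y_i(Y)$ and $t_i=t(x_i,y_i)$. For every $i$ the following hold.
\begin{enumerate}
\item[(a)] $X_{<i}$ and $Y_{>i}$ are independent. In particular, $x_i$ and $y_i$ are independent.
\item[(b)] Given $(X_{<i},Y_{>i})$, the pair $(X_i,Y_i)$ has distribution $\pi_{x_i,y_i}$.
\item[(c)] On the event $X_i=1$ we have $\Prob(Y_i=1\mid X,Y_{>i})=t_i/x_i$. On the event $Y_i=1$ we have $\Prob(X_i=1\mid Y,X_{<i})=t_i/y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_j$ be the $j$th factor in \eqref{eq:coupling}. It depends only on $u_{\le j}$ and $v_{\ge j}$. Its sum over $v_j$ is $\Ber_{x_j(u)}(u_j)$, which does not depend on $v$. Its sum over $u_j$ is $\Ber_{y_j(v)}(v_j)$, which does not depend on $u$.

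Sum the product over $v_1$, then $v_2$, and so on up to $v_{i-1}$. At each step the summation variable occurs in only one factor. The result is
\begin{equation}\label{eq:marg}
 \prod_{j<i}\Ber_{x_j(u)}(u_j)\cdot\prod_{j\ge i}f_j .
\end{equation}
For $i=m+1$ this equals $\mu(u)$. So \eqref{eq:coupling} is a probability distribution, $X\sim\mu$, and \eqref{eq:marg} equals $\Prob(X=u,\,Y_{\ge i}=v_{\ge i})$. Dividing \eqref{eq:marg} by the same expression for $i+1$ gives
\[
 \Prob(Y_i=v_i\mid X=u,\ Y_{>i}=v_{>i})=\frac{f_i}{\Ber_{x_i(u)}(u_i)}
\]
whenever the conditioning event has positive probability. This proves the first half of (c). The construction is symmetric under exchanging $X$ with $Y$ and reversing the order, so $Y\sim\nu$ and the second half of (c) holds too.

Finally, sum \eqref{eq:marg} over $u_m$, then $u_{m-1}$, and so on down to $u_{i+1}$. This gives
\begin{align*}
 \Prob(X_{\le i}=u_{\le i},\ Y_{\ge i}=v_{\ge i})
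 &=\prod_{j<i}\Ber_{x_j(u)}(u_j)\cdot f_i\cdot\prod_{j>i}\Ber_{y_j(v)}(v_j)\\
 &=\Prob(X_{<i}=u_{<i})\,\Prob(Y_{>i}=v_{>i})\,\pi_{x_i(u),y_i(v)}(u_i,v_i),
\end{align*}
which proves (a) and (b).
\end{proof}

For an admissible triple define
\[
 g(x,y,t)=x\,h(t/x)+y\,h(t/y),
\]
where a term with zero denominator is $0$.

\begin{lemma}\label{lem:cond}
Under the coupling \eqref{eq:coupling}, let $Z_i=X_i(1-Y_i)$ and $W_i=Y_i(1-X_i)$. Then
\[
 H(Z_1,\dots,Z_m\mid X)+H(W_1,\dots,W_m\mid Y)\ge\sum_{i=1}^m\E\,g(x_i,y_i,t_i).
\]
\end{lemma}

\begin{proof}
Since $Z_{>i}$ is a function of $(X,Y_{>i})$, the chain rule gives
\[
 H(Z_1,\dots,Z_m\mid X)=\sum_{i=1}^m H(Z_i\mid X,Z_{>i})\ge\sum_{i=1}^m H(Z_i\mid X,Y_{>i}).
\]
Condition on a value of $(X,Y_{>i})$. If $X_i=0$, then $Z_i=0$. If $X_i=1$, then $Z_i=1-Y_i$ has conditional entropy $h(t_i/x_i)$ by Lemma~\ref{lem:coupling}(c). Now $x_i$ and $t_i$ are functions of $(X_{<i},Y_{>i})$, and $\Prob(X_i=1\mid X_{<i},Y_{>i})=x_i$ by Lemma~\ref{lem:coupling}(b). Therefore
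\[
 H(Z_i\mid X,Y_{>i})=\E\bigl[x_i\,h(t_i/x_i)\bigr].
\]
Symmetrically,
\[
 H(W_1,\dots,W_m\mid Y)\ge\sum_{i=1}^m H(W_i\mid Y,X_{<i})=\sum_{i=1}^m\E\bigl[y_i\,h(t_i/y_i)\bigr].
\]
Adding the two bounds proves the lemma.
\end{proof}

\section{Inequalities for one coordinate}\label{sec:one}

The next lemma supplies the function $t(x,y)$. Its right-hand side is affine in each variable. For independent random $x$ and $y$, the expectation of that side therefore depends only on the two means.

\begin{lemma}\label{lem:rule}
For all $x,y\in[0,1]$ there is $t=t(x,y)$ such that $(x,y,t)$ is admissible and
\begin{equation}\label{eq:rule}
 \tfrac32h(x)+\tfrac32h(y)-g(x,y,t)-t\ln36\le0.777+\tfrac34(x+y)-\tfrac{11}2xy .
\end{equation}
\end{lemma}

\begin{proof}
Put
\begin{align*}
 \Phi(x,y)&=\tfrac32h(x)+\tfrac32h(y)+\tfrac{11}2xy-\tfrac34(x+y),\\
 N(x,y)&=\max\{g(x,y,t)+t\ln36:\ (x,y,t)\text{ admissible}\}.
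\end{align*}
We must show that $\Phi-N\le0.777$. By symmetry it suffices to do so on $\Delta=\{0\le y\le x\le1\}$.

Both functions are concave. The Hessian of $\Phi$ has diagonal entries at most $-6$, since $h''\le-4$, and off-diagonal entries $11/2$. It is therefore negative definite. The function $g$ is jointly concave, being a sum of two perspectives of the concave function $h$. The admissible triples form a convex set, so $N$ is concave as well.

Consequently, if $L$ is affine and $L\ge\Phi$ on $\Delta$, then $\Phi-N$ is bounded on any triangle in $\Delta$ by the largest value of the convex function $L-N$ at a vertex. We cover $\Delta$ by six triangles and give one such $L$ for each.

\smallskip\noindent\emph{The vertices.}
Let $O=(0,0)$, so that $N(O)=0$. At each point below, the admissible choice $t=x+y-1$ gives the stated lower bound $N_-\le N$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
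\begin{tabular}{@{}cccll@{}}\toprule
Point & $(x,y)$ & $t$ & $g(x,y,t)+t\ln36$ & $N_-$\\\midrule
$V_0$ & $(1,0)$ & $0$ & $0$ & $0$\\
$V_1$ & $(1,0.19)$ & $0.19$ & $h(0.19)+0.19\ln36$ & $1.1670$\\
$V_2$ & $(1,0.4)$ & $0.4$ & $h(0.4)+0.4\ln36$ & $2.1064$\\
$V_3$ & $(40/41,25/41)$ & $24/41$ & $(40\ln2.5+25\ln25)/41$ & $2.8566$\\
$V_4$ & $(16/17,13/17)$ & $12/17$ & $(16\ln4+13\ln13)/17$ & $3.2661$\\
$V_5$ & $(7/8,7/8)$ & $3/4$ & $(7\ln7)/4$ & $3.4053$\\
$V_6$ & $(1,1)$ & $1$ & $\ln36$ & $3.5835$\\\bottomrule
\end{tabular}
\end{center}

\smallskip\noindent\emph{The cover.}
The triangles $OV_0V_1$ and $OV_1V_2$ cover the part of $\Delta$ where $y\le0.4x$. The triangle $V_2V_5V_6$ is the part where $19x+5y\ge21$. The points $V_2,V_3,V_4,V_5$ all satisfy $19x+5y\ge21$, and their ratios $y/x$ increase from $0.4$ to $1$. Hence $OV_2V_3$, $OV_3V_4$ and $OV_4V_5$ cover the rest of $\Delta$.

\smallskip\noindent\emph{The affine majorants.}
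By concavity, $\Phi$ lies below its tangent plane at any $(\xi,\eta)\in(0,1)^2$. This plane is $\gamma+\alpha x+\beta y$, where
\begin{gather*}
 \gamma=-\tfrac32\ln\bigl((1-\xi)(1-\eta)\bigr)-\tfrac{11}2\xi\eta,\\
 \alpha=\tfrac32\ln\frac{1-\xi}{\xi}+\tfrac{11}2\eta-\tfrac34,\qquad
 \beta=\tfrac32\ln\frac{1-\eta}{\eta}+\tfrac{11}2\xi-\tfrac34 .
\end{gather*}
For each triangle, the next table gives a point $(\xi,\eta)$ and upper bounds $\bar\gamma,\bar\alpha,\bar\beta$ for these coefficients. Since $x,y\ge0$, the function $L=\bar\gamma+\bar\alpha x+\bar\beta y$ satisfies $L\ge\Phi$. The last column lists $L-N_-$ at the three vertices, in order and rounded up, with $N_-(O)=0$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}ccrrrc@{}}\toprule
Triangle & $(\xi,\eta)$ & $\bar\gamma$ & $\bar\alpha$ & $\bar\beta$ & $L-N_-$ at the vertices\\\midrule
$OV_0V_1$ & $(0.417,0.045)$ & $0.7753$ & $0.0002$ & $6.1261$ & $0.7753,\ 0.7755,\ 0.7725$\\
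$OV_1V_2$ & $(0.448,0.137)$ & $0.7748$ & $0.3167$ & $4.4747$ & $0.7748,\ 0.7747,\ 0.7750$\\
$OV_2V_3$ & $(0.490,0.242)$ & $0.7735$ & $0.6411$ & $3.6577$ & $0.7735,\ 0.7713,\ 0.7727$\\
$OV_3V_4$ & $(0.568,0.415)$ & $0.7668$ & $1.1220$ & $2.8891$ & $0.7668,\ 0.7665,\ 0.7661$\\
$OV_4V_5$ & $(0.618,0.567)$ & $0.7719$ & $1.6470$ & $2.2446$ & $0.7719,\ 0.7724,\ 0.7718$\\
$V_2V_5V_6$ & $(0.957,0.797)$ & $2.9167$ & $-1.0203$ & $2.4621$ & $0.7749,\ 0.7730,\ 0.7750$\\\bottomrule
\end{tabular}
\end{center}
All entries in the last column are less than $0.777$, which proves the lemma.
\end{proof}

We also need three quadratic upper bounds for binary entropy. Put
\begin{equation}\label{eq:defs}
 \hat h(u)=0.1932+2u(1-u),\qquad
 \Theta(u,v)=0.5248+1.204(u+v)-1.402(u-v)^2 .
\end{equation}

\begin{lemma}\label{lem:quad}
For all $u,v\in[0,1]$,
\begin{align}
 h(u)&\le\hat h(u),\label{eq:q1}\\
 h(u)+h(v)&\le2\ln\tfrac76+(u+v)\ln6-\tfrac74(u-v)^2,\label{eq:q2}\\
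 h(u)+h(v)&\le\Theta(u,v).\label{eq:q3}
\end{align}
\end{lemma}

\begin{proof}
Since $h''\le-4$, we have $h(u)\le\ln2-2(u-\frac12)^2$. As $\ln2<0.6932$, this gives \eqref{eq:q1}.

For every real $r$ we have the tangent bound $h(u)\le\ln(1+e^r)-ru$. Let $k>0$ and $\theta\in\mathbb R$. Apply the bound to $u$ with $r=\theta-\ln k$ and to $v$ with $r=-\theta-\ln k$. With $\omega=2k/(k+1)^2$, the sum is
\[
 h(u)+h(v)\le2\ln(1+1/k)+(u+v)\ln k-\theta(u-v)+\ln\bigl(1+\omega(\cosh\theta-1)\bigr).
\]
Suppose that $\sigma\ge1/5$ and $\omega\le\min\{\sigma,3\sigma^2\}$. Then $\omega\le(2j-1)!!\,\sigma^j$ for every $j\ge1$, because the right-hand side is nondecreasing for $j\ge2$. Comparing power series gives
\[
 1+\omega(\cosh\theta-1)\le e^{\sigma\theta^2/2}.
\]
Taking $\theta=(u-v)/\sigma$, we obtain
\[
 h(u)+h(v)\le2\ln(1+1/k)+(u+v)\ln k-\frac{(u-v)^2}{2\sigma}.
\]
The choice $k=6$, $\omega=12/49$, $\sigma=2/7$ gives \eqref{eq:q2}. The choice $k=10/3$, $\omega=\sigma=60/169$ gives \eqref{eq:q3}, because $2\ln1.3<0.5248$, $\ln(10/3)<1.204$ and $169/120>1.402$.
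\end{proof}

\section{The main estimate}\label{sec:reduction}

For $a,b\in[0,1]$ put $p=a(1-b)$ and $q=b(1-a)$, and define the polynomials
\begin{align}
 \Lambda(a,b)={}&1.0854+2.5418(a+b)-\tfrac{11}2ab-\tfrac74(a-b)^2,\notag\\
 \Gamma(a,b)={}&(1-a)(1-b)\Lambda(a,b)+(p+q)\Theta(p,q)\label{eq:Gamma}\\
 &+p\bigl(\tfrac32-b\bigr)\hat h(a)+q\bigl(\tfrac32-a\bigr)\hat h(b)
 +ab\bigl(\hat h(a)+\hat h(b)\bigr).\notag
\end{align}

\begin{proposition}\label{prop:main}
Let $(\cA,\cB)$ be a recovering pair on $[n]$. Let $a_i$ and $b_i$ be the proportions of members of $\cA$ and of $\cB$, respectively, that contain $i$. Then
\[
 \tfrac52\ln(|\cA||\cB|)\le\sum_{i=1}^n\Gamma(a_i,b_i).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the order and the coupling.}
Fix $A_0\in\cA$ and $B_0\in\cB$, and partition $[n]$ into
\[
 K=A_0\setminus B_0,\qquad S=[n]\setminus(A_0\cup B_0),\qquad
 J=B_0\setminus A_0,\qquad D=A_0\cap B_0 .
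\]
For Steps 1--3, relabel the coordinates so that these four blocks appear in this order. Then $K\cup S\cup J=[m]$, where $m=n-|D|$.

By \eqref{eq:rec}, a member $A$ of $\cA$ is determined by $A\setminus B_0=A\cap(K\cup S)$. Likewise, a member $B$ of $\cB$ is determined by $B\setminus A_0=B\cap(S\cup J)$. In particular, restriction to $[m]$ is injective on both families.

Apply Lemma~\ref{lem:coupling} to the uniform distributions on the two restricted families, using the function $t(x,y)$ from Lemma~\ref{lem:rule}. Extend the two random vectors uniquely to sets $X\in\cA$ and $Y\in\cB$. Then $X$ is uniform on $\cA$ and $Y$ is uniform on $\cB$. Conditioning on either set is the same as conditioning on its restriction to $[m]$.

For $i\le m$ let $x_i,y_i,t_i$ be as in Lemma~\ref{lem:coupling}. That lemma gives
\begin{equation}\label{eq:moments}
 \E x_i=a_i,\qquad \E y_i=b_i,\qquad \E[x_iy_i]=a_ib_i,\qquad
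 \Prob(X_i=Y_i=1)=\E t_i .
\end{equation}
If $i\in J$, the coordinates before $i$ include $K\cup S$, so they determine $X$. If $i\in K$, the coordinates $i+1,\dots,m$ include $S\cup J$, so they determine $Y$. Hence, almost surely,
\begin{equation}\label{eq:det}
 x_i\in\{0,1\}\quad(i\in J),\qquad y_i\in\{0,1\}\quad(i\in K).
\end{equation}

\smallskip\noindent\emph{Step 2: a sum over coordinates.}
Let $Z=X\setminus Y$ and $W=Y\setminus X$. By \eqref{eq:basic}, subadditivity of entropy and Lemma~\ref{lem:cond},
\[
 \ln(|\cA||\cB|)=H(X)+H(Y)\le\sum_{i=1}^n\bigl(H(Z_i)+H(W_i)\bigr)-\sum_{i=1}^m\E\,g(x_i,y_i,t_i).
\]
The chain rule, applied forwards for $X$ and backwards for $Y$, also gives
\[
 \ln(|\cA||\cB|)=\sum_{i=1}^m\E\bigl[h(x_i)+h(y_i)\bigr].
\]
Add $3/2$ times this identity to the preceding inequality. The result is
\begin{equation}\label{eq:sum}
 \tfrac52\ln(|\cA||\cB|)\le\sum_{i=1}^nc_i,
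\end{equation}
where
\[
 c_i=\begin{cases}
 H(Z_i)+H(W_i)+\E\bigl[\frac32h(x_i)+\frac32h(y_i)-g(x_i,y_i,t_i)\bigr],&i\notin D,\\[2pt]
 H(Z_i)+H(W_i),&i\in D.
 \end{cases}
\]

\smallskip\noindent\emph{Step 3: the four types of coordinate.}
Fix $i$ and write $a=a_i$, $b=b_i$, $p=a(1-b)$, $q=b(1-a)$ and $\tau=\Prob(X_i=Y_i=1)$. Then
\[
 H(Z_i)+H(W_i)=h(a-\tau)+h(b-\tau).
\]

Suppose that $i\in S$. Taking expectations in \eqref{eq:rule} and using \eqref{eq:moments} gives
\[
 c_i\le h(a-\tau)+h(b-\tau)+\tau\ln36+0.777+\tfrac34(a+b)-\tfrac{11}2ab .
\]
Apply \eqref{eq:q2} with $u=a-\tau$ and $v=b-\tau$. The terms containing $\tau$ cancel. Since $0.777+2\ln\frac76<1.0854$ and $\frac34+\ln6<2.5418$, we obtain
\begin{equation}\label{eq:S}
 c_i\le\Lambda(a,b)\qquad(i\in S).
\end{equation}

Suppose that $i\in K$. By \eqref{eq:det}, $y_i\in\{0,1\}$. Hence $h(y_i)=0$, admissibility forces $t_i=x_iy_i$, and $g(x_i,y_i,t_i)=y_ih(x_i)$. Since $x_i$ and $y_i$ are independent, $\tau=ab$ and
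\[
 c_i=h(p)+h(q)+\bigl(\tfrac32-b\bigr)\E\,h(x_i).
\]
Jensen's inequality gives $\E\,h(x_i)\le h(a)$. By \eqref{eq:q1} and \eqref{eq:q3},
\begin{equation}\label{eq:K}
 c_i\le\Theta(p,q)+\bigl(\tfrac32-b\bigr)\hat h(a)\qquad(i\in K).
\end{equation}
Exchanging the roles of $x_i$ and $y_i$ gives
\begin{equation}\label{eq:J}
 c_i\le\Theta(p,q)+\bigl(\tfrac32-a\bigr)\hat h(b)\qquad(i\in J).
\end{equation}

Finally, suppose that $i\in D$. Here we use a bound valid for any coupling of the two bits. Put $u=a-\tau$ and $v=b-\tau$. Then $u-v=a-b$. Also $\tau\ge\max\{0,a+b-1\}$, so $1-u-v\ge|a+b-1|$. The identity
\[
 \hat h(u)+\hat h(v)=1.3864-(u+v-1)^2-(u-v)^2
\]
therefore shows that $\hat h(u)+\hat h(v)\le\hat h(a)+\hat h(b)$. By \eqref{eq:q1},
\begin{equation}\label{eq:D}
 c_i\le\hat h(a)+\hat h(b)\qquad(i\in D).
\end{equation}

\smallskip\noindent\emph{Step 4: averaging.}
Substitute \eqref{eq:S}--\eqref{eq:D} into \eqref{eq:sum} and return to the original labels. The resulting inequality holds for every $(A_0,B_0)\in\cA\times\cB$. Its $i$th summand depends only on $a_i$, $b_i$ and the block containing $i$.

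Now choose $A_0$ and $B_0$ independently and uniformly. Coordinate $i$ lies in $S$, $K$, $J$, $D$ with respective probabilities
\[
 (1-a_i)(1-b_i),\qquad a_i(1-b_i),\qquad b_i(1-a_i),\qquad a_ib_i .
\]
The expectation of the $i$th summand is therefore exactly $\Gamma(a_i,b_i)$.
\end{proof}

\section{Completion of the proof}\label{sec:poly}

\begin{lemma}\label{lem:poly}
For all $a,b\in[0,1]$ we have $\Gamma(a,b)\le1.913$.
\end{lemma}

\begin{proof}
Write $a=s+\delta$, $b=s-\delta$ and $z=\delta^2$. Then $0\le s\le1$ and $0\le z\le s^2$. Put
\begin{gather*}
 w=s(1-s),\qquad \ell=\tfrac32-s,\qquad Q=1.0854+5.0836s-5.5s^2,\\
 F=0.5248+2.408w,\qquad G=0.1932+2w .
\end{gather*}
We have $p=w+z+\delta$, $q=w+z-\delta$ and $\hat h(s\pm\delta)=G-2z\pm(2-4s)\delta$. The terms of \eqref{eq:Gamma} become
\begin{align*}
 (1-a)(1-b)\Lambda(a,b)&=\bigl((1-s)^2-z\bigr)(Q-1.5z),\\
 (p+q)\Theta(p,q)&=2(w+z)(F-3.2z),\\
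 p\bigl(\tfrac32-b\bigr)\hat h(a)+q\bigl(\tfrac32-a\bigr)\hat h(b)
 &=2\bigl(w\ell+(\ell+1)z\bigr)(G-2z)+2z(w+\ell+z)(2-4s),\\
 ab\bigl(\hat h(a)+\hat h(b)\bigr)&=2(s^2-z)(G-2z).
\end{align*}
Adding them gives the exact identity
\begin{equation}\label{eq:expand}
 \Gamma(a,b)=P_0(s)+zP_1(s)-(6.9+4s)z^2,
\end{equation}
where
\begin{align*}
 P_0(s)&=1.0854+4.542s-5.395s^2-5.162s^3+9.316s^4-4s^5,\\
 P_1(s)&=5.0438-16.054s-2.416s^2+8s^3 .
\end{align*}

\smallskip\noindent\emph{A bound for $P_0$.}
Let $d=s-0.365$. Dividing $P_0$ twice by $s-0.365$ gives
\[
 P_0(s)=r_0+r_1d-d^2R(s),\qquad R(s)=6.2179217-0.03998s-6.396s^2+4s^3,
\]
with $r_0=1.912903\ldots$ and $r_1=-0.002409\ldots$. Since $r_1d\le(r_1^2+d^2)/2$ and $r_0+r_1^2/2<1.913$,
\begin{equation}\label{eq:P0}
 P_0(s)\le1.913-\bigl(R(s)-\tfrac12\bigr)d^2 .
\end{equation}
The derivative $R'(s)=-0.03998-s(12.792-12s)$ is negative on $[0,1]$. Hence $R\ge R(1)>3$ on $[0,1]$, and $R\ge R(0.32)>5.5$ on $[0,0.32]$.

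\smallskip\noindent\emph{A bound for $P_1$.}
For $0\le s\le0.32$,
\begin{equation}\label{eq:P1}
 16(0.32-s)-P_1(s)=0.0762+0.054s+s^2(2.416-8s)\ge0.0762-0.144s^2>0 .
\end{equation}

\smallskip\noindent\emph{The case $s\ge0.32$.}
The polynomial $P_1$ is convex on $[0.32,1]$. It is negative at $0.32$ by \eqref{eq:P1}, and $P_1(1)=-5.4262$. Thus $P_1(s)<0$, and \eqref{eq:expand} and \eqref{eq:P0} give $\Gamma(a,b)\le P_0(s)\le1.913$.

\smallskip\noindent\emph{The case $s\le0.32$.}
Put $v=0.32-s\ge0$, so that $d^2=(v+0.045)^2\ge0.18v$. By \eqref{eq:P0}, $P_0(s)\le1.913-5d^2\le1.913-0.9v$. Together with \eqref{eq:expand} and \eqref{eq:P1}, this gives
\[
 \Gamma(a,b)\le1.913-0.9v+16vz-6.9z^2 .
\]
If $s\le0.23$, then $16vz\le16(0.23)^2v\le0.9v$. If $s\ge0.23$, then $v\le0.09$, and maximizing over $z$ gives
\[
 16vz-6.9z^2\le\frac{64}{6.9}\,v^2\le10v^2\le0.9v .
\]
In both cases $\Gamma(a,b)\le1.913$.
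\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:main} and Lemma~\ref{lem:poly} give
\[
 \ln(|\cA||\cB|)\le\tfrac25\cdot1.913\,n=0.7652\,n .
\]
Since $\ln2.15=0.76546\ldots$, the theorem follows.
\end{proof}

\end{document}
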